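\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\n}{\medskip\noindent}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\m}{\mathfrak m}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{Genus theory for jagged partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $j(n)$ count the jagged partitions, or equivalently the overpartitions, of $n$. Fortin, Jacob and Mathieu proved that $64$ divides $j(n)$ when $n\equiv7$ mod $8$. We show that $2^{t+4}$ divides $j(n)$ for all such $n$, where $t$ is the number of odd primes dividing $n$ to an odd power, and that this exponent is optimal for every $t\ge2$. For an arbitrary non-square $n$ the optimal exponent is $t+2$, and the squarefree cases of equality are described by class groups. This gives the exact order of magnitude of the exceptional set in Mahlburg's conjecture. Divisibility by $2^{t+2}$ holds for every integral power of the theta function.
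\end{abstract}

\section{Introduction}

A jagged partition, or 01-partition, of $n$ is a sequence $(n_1,\dots,n_m)$ of non-negative integers with sum $n$ such that
\[
n_m\ge1,\qquad n_k\ge n_{k+1}-1,\qquad n_k\ge n_{k+2}.
\]
Fortin, Jacob and Mathieu \cite{FJM} studied their number $j(n)$, whose generating function is
\begin{equation}\label{gen}
\sum_{n\ge0}j(n)q^n=\prod_{m\ge1}\frac{1+q^m}{1-q^m}=\frac1{\theta(-q)},\qquad \theta(q)=\sum_{m\in\Z}q^{m^2}.
\end{equation}
Thus $j(n)$ also counts overpartitions \cite{CL}. The main congruence of \cite{FJM} (see also \cite{HS}) is
\begin{equation}\label{64}
j(8n+7)\equiv0\pmod{64}.
\end{equation}

Mahlburg \cite{Mah} then showed that $64$ divides $j(n)$ for almost all $n$, and conjectured the same for every power of $2$. The moduli $128$ and $256$ were reached by Kim \cite{Kim1} and Xiong \cite{Xi}, and Kim \cite{Kim2} has recently proved the full conjecture. His theorem bounds the number of exceptions up to $x$ by $o(x)$, without saving a power of $\log x$.

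For some holomorphic modular forms, divisibility has been linked to the number of prime factors of the index. Ono and Taguchi \cite{OT} did this in integral weight. In work on powers of the eta function, described in the introduction of \cite{Kim2}, Wang obtains for certain cusp forms, after a fixed scaling, one factor of $2$ for each prime divisor of a squarefree index. The series (\ref{gen}) has weight $-1/2$ and a pole at a cusp, so it lies outside both settings.

Our first aim is to replace (\ref{64}) by a congruence that holds for every $n$ and has the best possible exponent for each number of prime factors. The statements are in section 2. They imply that, for $k\ge4$, the number of $n\le x$ with $2^k\nmid j(n)$ has exact order $x(\log\log x)^{k-4}/\log x$. Our second aim is to show that the divisibility found by Gauss for sums of three squares persists for all powers of $\theta$, positive or negative.

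The proof represents the relevant series as sums over representations by three squares, with $2$-adic weights (sections 3 and 4). Here we rely on the description by Nicolas and Serre \cite{NS} of the Hecke algebra modulo $2$. Summing over genus characters then gives a recurrence on the number of prime factors (section 5). The idea of such an induction comes from work on quadratic twists of elliptic curves, namely Zhao's method and the genus periods of \cite{CLTZ,TYZ}. We run it in the whole $2$-adic Hecke algebra, so that it applies to series that are not eigenforms. Section 6 returns to the powers of $\theta$, and two estimates for Hecke operators are proved in the appendices.

\section{Congruences for the 01-partition function}

\n{\bf Definition 1.} For $n\ge1$, $t(n)$ is the number of odd primes dividing $n$ to an odd power. The $2$-adic valuation is denoted by $v$. For $s\in\Z$ we write $\theta^s=\sum r_s(n)q^n$, so that $r_{-1}(n)=(-1)^nj(n)$.

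\n{\bf Theorem 2.}
\begin{enumerate}
\item[(a)] For every $n\ge1$,
\[
(-1)^nj(n)\equiv r_3(n)\pmod{2^{t(n)+3}}.
\]
In particular, $2^{t(n)+2}$ divides $j(n)$ unless $n$ is a square.
\item[(b)] If $n=4^b(8m+7)$ and $t=\max(t(n),2)$, then
\[
j(n)\equiv0\pmod{2^{t+4}},\qquad j(n)\equiv r_7(n)\pmod{2^{t+5}}.
\]
\item[(c)] For every $t\ge2$ there are infinitely many squarefree $n\equiv7$ mod $8$ with $t(n)=t$ and $v(j(n))=t+4$.
\end{enumerate}

\n{\bf Theorem 3.} For every $s\in\Z$ and every non-square $n\ge1$, we have $r_s(n)\equiv0$ mod $2^{t(n)+2}$.

\medskip
For example, $j(15)=2^6\cdot23$ and $j(21)=2^4\cdot619$ attain the two bounds with $t=2$. Part (b) gives $j(105m)\equiv0$ mod $256$ whenever $m\equiv7$ mod $8$ is prime to $105$.

We shall use two classical facts on the class group of a negative fundamental discriminant $D$. Let $h(D)$ be its order, and write $D=D_1\cdots D_g$ as a product of prime discriminants.

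The first is due to Gauss (see \cite{Gr}). The class group has $2$-rank $g-1$. For squarefree $n\ne1,3$,
\begin{equation}\label{gauss}
r_3(n)=\begin{cases}12h(-4n)&n\equiv1,2\bmod4,\\ 24h(-n)&n\equiv3\bmod8,\\ 0&n\equiv7\bmod 8,\end{cases}
\end{equation}
and $r_3(3)=8$. Moreover $r_3(4n)=r_3(n)$ for all $n$, and $r_3(nm^2)$ is a multiple of $r_3(n)$ for squarefree $n$. This is the case $s=3$ of Theorem 3.

The second is due to R\'edei \cite{Re}. Suppose that exactly one $D_a$ is negative and none equals $-4$. Form a graph on the primes $p_a\mid D_a$ by joining $p_a$ and $p_b$ when $\leg{D_a}{p_b}=-1$. The $4$-rank of the class group is $g-1$ minus the rank over $\F_2$ of the Laplacian matrix of this graph. Hence $v(h(D))=g-1$ if the graph is a tree, and $v(h(D))\ge g$ if it is disconnected.

\n{\bf Corollary 4.} Let $n>1$ be squarefree, $n\not\equiv7$ mod $8$. Then $v(j(n))=t(n)+2$ if and only if the class group of $\Q(\sqrt{-n})$ has no element of order $4$.

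\n{\it Proof.} By Theorem 2(a), the equality holds if and only if $v(r_3(n))=t(n)+2$. Now apply (\ref{gauss}). \hfill$\square$

\n{\bf Corollary 5.} For fixed $k\ge4$ and $x\to\infty$,
\[
\#\{n\le x:\ 2^k\nmid j(n)\}\asymp\frac{x(\log\log x)^{k-4}}{\log x}.
\]

\n{\it Proof.} Put $t=k-3$. Every $n$ counted is $m^2n_0$ or $2m^2n_0$, where $n_0$ is a product of at most $t$ distinct odd primes. The terms with $m>x^{1/4}$ contribute $O(x^{3/4})$. Landau's estimate for products of at most $t$ primes, summed over $m\le x^{1/4}$, gives the upper bound.

For the lower bound, consider the products $n$ of one prime $\equiv3$ mod $8$ and $t-1$ distinct primes $\equiv1$ mod $8$. They form a positive proportion of the products of $t$ primes, and all graphs for $D=-n$ occur among them with equal asymptotic frequency \cite[Theorems 3.1 and 4.1]{Rh}. When the graph is a tree, Corollary 4 gives $v(j(n))=t+2<k$. \hfill$\square$

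\medskip
The last argument also shows that the exponent $t+2$ is optimal for every $t\ge1$. When the class group has an element of order $4$, we obtain $v(j(n))\ge t(n)+3$ but not the exact valuation.

\section{Theta series for sums of three squares}

From now on $i\in\{1,3,5,15\}$ represents an odd class mod $8$. We write $\ell_n(f)$ for the coefficient of $q^n$ in $f$, and $N(x)=x_1^2+x_2^2+x_3^2$. We put $\chi_{-4}=\leg{-4}{\cdot}$ and $\chi_8=\leg8{\cdot}$. Modular forms of half-integral weight are those of Shimura, and we use the following standard facts \cite[\S\S1--2]{Shi}.
\begin{itemize}
\item Let $w$ be a function on $\Z^3$ of period $L$, with $4\mid L$. Suppose that $w(ux)=\chi(u)w(x)$ for $u$ prime to $L$, where $\chi$ is a real character. Let $P$ be a homogeneous harmonic polynomial of degree $e$. Then $\sum w(x)P(x)q^{N(x)}$ is a holomorphic form of weight $e+3/2$ on $\Gamma_0(4L^2)$, with character $\chi\chi_{-4}^e$.
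\item If $4m$ divides the level, the operator $U_m:f\mapsto\sum\ell_{mn}(f)q^n$ preserves the level and multiplies the character by $\leg{4m}{\cdot}$.
\item Keeping only the exponents $\equiv i$ mod $8$ preserves the character and multiplies the level by a power of $2$.
\end{itemize}

\n{\bf Definition 6.} Consider the holomorphic forms of weight $3/2$ and character $\chi_8$ on the groups $\Gamma_0(2^R)$ whose coefficients are integers and are supported on $n\equiv i$ mod $8$. Let $V_i$ be their closure in $\Z_2[[q]]$ for uniform convergence of coefficients. Let
\[
\Omega_i=\{x\in\Z_2^3:\ N(x)\equiv2i\bmod16\}.
\]
A {\it test function} is a continuous map $\phi:\Z_2^3\to\Z_2$ that vanishes outside $\Omega_i$ and satisfies $\phi(ux)=\phi(x)$ for $u\in\Z_2^\times$. We set
\[
\Theta\phi=\frac12\sum_{x\in\Z^3}\phi(x)\,q^{N(x)/2}.
\]

Locally constant test functions with values in $\Z$ are dense, so $\Theta\phi\in V_i$. It is also clear from the definition that $V_i\cap2\Z_2[[q]]=2V_i$.

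We now introduce genus characters. Identify $\Z^3$ with the pure quaternions in the ring $\mathcal O=\Z[{\bf i},{\bf j},{\bf k}]$, so that $N$ is the norm. For each odd prime $l$ fix an isomorphism $\mathcal O\otimes\Z_l\simeq M_2(\Z_l)$, under which $N$ becomes the determinant. The non-zero nilpotent matrices over $\F_l$ are the conjugates of $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and the matrices commuting with $E$ have square determinant. We may therefore put $\psi_l(x)=\leg{\det g}{l}$ if $x\equiv gEg^{-1}$ mod $l$, and $\psi_l(x)=0$ otherwise. For $u$ and $g$ invertible mod $l$,
\begin{equation}\label{psi}
\psi_l(u\,gxg^{-1})=\leg{uN(g)}{l}\psi_l(x).
\end{equation}
For odd squarefree $d$ let $\psi_d=\prod_{l\mid d}\psi_l$.

There is a corresponding sign at the prime $2$. Fix $x_0\in\Z^3$ of norm $2i$. By the Skolem--Noether theorem, each $x\in\Omega_i$ is $u\,gx_0g^{-1}$ with a unique $u\in1+4\Z_2$ and some $g\in(\mathcal O\otimes\Q_2)^\times$. Let $\omega(x)$ be the Hilbert symbol $(N(g),-2i)_2$. This is well defined, because $g$ is unique up to $\Q_2(x_0)^\times$. It is locally constant, because nearby vectors $x,y$ of equal norm are conjugate by $(x+y)x^{-1}/2$, which is close to $1$. For all $u\in\Z_2^\times$ and all $g$ we have
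\begin{equation}\label{omega}
\omega(u\,gxg^{-1})=\chi_{-4}(u)^{(i-1)/2}\,(N(g),-2i)_2\,\omega(x).
\end{equation}
Only $u=-1$ needs checking. Write $-x=gxg^{-1}$ with $g$ pure and orthogonal to $x$. Since $\mathcal O\otimes\Q_2$ is a division algebra, $(-N(g),-2i)_2=-1$. As $(-1,-2i)_2=-(-1)^{(i-1)/2}$, formula (\ref{omega}) follows.

\n{\bf Lemma 7.} If $n\equiv i$ mod $8$ is squarefree, then $\psi_n\omega$ takes a constant value $\varepsilon_n=\pm1$ on the vectors of $\Z^3$ of norm $2n$.

\n{\it Proof.} Let $x,y$ be two such vectors, and write $y=gxg^{-1}$ with $g$ a rational quaternion. Modulo an odd prime $l$, neither $x$ nor $y$ is scalar. Hence both are conjugate under $GL_2(\Z_l)$ to the same companion matrix, and $g\in GL_2(\Z_l)\,\Q_l[x]^\times$. It follows that $(N(g),-2n)_l$ is $1$ if $l\nmid n$, and is $\psi_l(x)\psi_l(y)$ if $l\mid n$. The symbol is $\omega(x)\omega(y)$ at $2$ and is $1$ at infinity. The product formula proves the lemma. \hfill$\square$

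\medskip
For squarefree $d\equiv i$ mod $8$ define the twisted series
\[
\Theta_d\phi=\frac12\sum_{x\in\Z^3}\psi_d(x)\,\omega(x)\,\phi(x)\,q^{N(x)/2d}.
\]
Its exponents are integers $\equiv1$ mod $8$. Series of this type appear in \cite{MRT}. Their essential property is that $d$ does not enter the level.

\n{\bf Lemma 8.} $\Theta_d\phi\in V_1$.

\n{\it Proof.} We may assume that $\phi$ has values in $\Z$ and that $\omega\phi$ has period $L$, a power of $2$ with $L\ge4$. Put $w=\psi_d\omega\phi$ and $F=\Theta_d\phi$. By (\ref{psi}), (\ref{omega}) and quadratic reciprocity, $w(ux)=\leg{4d}{u}w(x)$ for $u$ prime to $2d$. In particular $w$ is even, so $F$ has integer coefficients. Applying $U_{2d}$ shows that $F$ has weight $3/2$ and character $\chi_8$ on $\Gamma_0(2^Rd^2)$ for large $R$.

Let $\hat w$ be the finite Fourier transform of $w$ modulo $Ld$. Poisson summation gives
\[
F(-1/\tau)=\mathrm{const}\cdot\tau^{3/2}\sum_{y\in\Z^3}\hat w(y)\,q^{N(y)/(2L^2d)}.
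\]
If $l\nmid N(y)$, then $\F_l[y]$ is $\F_l\times\F_l$ or $\F_{l^2}$, so $y$ commutes with a matrix of non-square determinant. By (\ref{psi}), $\hat\psi_l(y)=-\hat\psi_l(y)=0$. Hence $\hat w(y)=0$ unless $d\mid N(y)$, and $\tau^{-3/2}F(-1/\tau)$ has period $2L^2$.

Therefore, for large $R$, the function $F/(\theta(q)^2\theta(q^2))$ is invariant under $\left(\begin{smallmatrix}1&0\\2^R&1\end{smallmatrix}\right)$ as well as under $\Gamma_0(2^Rd^2)$. The group they generate contains $\Gamma_0(2^R)\cap\Gamma(d^2)$ and maps onto $SL_2(\Z/d^2\Z)$. It is thus $\Gamma_0(2^R)$. \hfill$\square$

\medskip
For odd primes $p$, define commuting operators on power series by
\begin{equation}\label{hecke}
\ell_n(T_pf)=\ell_{p^2n}(f)+\leg{-2n}{p}\ell_n(f)+p\,\ell_{n/p^2}(f).
\end{equation}
The $8(p+1)$ elements of $\mathcal O$ of norm $p$ form $p+1$ classes $\gamma\mathcal O^\times$. Choose representatives $\gamma$ and put $(\mathcal T_pw)(x)=\sum_\gamma w(\gamma x\bar\gamma)$. The next lemma is a form of Eichler's commutation relation.

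\n{\bf Lemma 9.} We have $T_p\Theta\phi=\Theta\mathcal T_p\phi$. If $p\nmid d$, then $T_p\Theta_d\phi=\leg{-2}{p}\Theta_d\mathcal T_p\phi$.

\n{\it Proof.} Send $\gamma$ to the image of the matrix $\gamma$ mod $p$, which is a line in $\F_p^2$. If $\gamma$ and $\gamma'$ give the same line, then $\bar\gamma\gamma'/p$ is a unit of $\mathcal O$. So the classes correspond bijectively to the lines.

Let $y\in\Z^3$ with $p^2\mid N(y)$. Choose a basis of $\Z_p^2$ in which $\gamma\Z_p^2=\Z_p\oplus p\Z_p$, and write $y=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$. Then $y\in\gamma\Z^3\bar\gamma$ exactly when $p\mid a$ and $p^2\mid c$. If $p\nmid y$, this holds for one line only, the kernel of $y$ mod $p$. If $y=pz$, it holds for the lines stable under $z$. These number $1+\leg{-N(z)}p$ if $p\nmid z$, and $p+1$ otherwise. Consequently, for any function $w$ on $\Z^3$,
\[
\sum_{N(x)=M}\mathcal T_pw(x)=\sum_{N(x)=p^2M}w(x)+\leg{-M}p\sum_{N(x)=M}w(px)+p\sum_{N(x)=M/p^2}w(p^2x).
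\]
Taking $w=\phi$ gives the first relation. For the second, take $w=\psi_d\omega\phi$ and $M=2dn$. Then $w(px)=\leg dp w(x)$, so the right side is $2\ell_n(T_p\Theta_d\phi)$. Since $\gamma x\bar\gamma=p\,\gamma x\gamma^{-1}$, formulas (\ref{psi}) and (\ref{omega}) give $\mathcal T_pw=\leg{-2}p\psi_d\,\omega\,\mathcal T_p\phi$. \hfill$\square$

\section{The Hecke algebra}

A pair of primes $(p,p')$ is {\it admissible} if $p\equiv3$ and $p'\equiv5$ mod $8$. For such a pair we put
\[
X=T_p-p-1,\qquad Y=T_{p'}-p'-1.
\]
Modulo $2$, the form $\Delta=\eta^{24}$ is $\sum_{m\ge0}q^{(2m+1)^2}$. Hence $\cF_i=\Delta^{i\bmod8}\,\F_2[\Delta^8]$ is the part of $\F_2[\Delta]$ supported on $n\equiv i$ mod $8$. Put $\cF=\bigoplus_i\cF_i$, and let $S_l$ be the Hecke operator of integral weight modulo $2$, given by $\ell_nS_l=\ell_{ln}+\ell_{n/l}$. Nicolas and Serre \cite[\S\S4--7]{NS} proved the following.
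\begin{itemize}
\item The $S_l$, for $l$ an odd prime, are locally nilpotent on $\cF$. The dual of $\cF$ is free, with basis $\ell_1$, over the power series ring $\F_2[[S_3,S_5]]$.
\item For an admissible pair, $S_p/S_3$ and $S_{p'}/S_5$ are units of $A=\F_2[[S_3^2,S_5^2]]$.
\item For $C\in A$, the values of $\ell_1C$ at $\Delta,\Delta^9,\Delta^{17}$ are the coefficients of $1,S_3^2,S_5^2$ in $C$.
\end{itemize}
By (\ref{hecke}), $T_l\equiv S_l^2$ mod $2$. Thus $A=\F_2[[X,Y]]$, and we let $\m$ be its maximal ideal. The ring $\F_2[[S_3,S_5]]$ has the basis $1,S_3,S_5,S_3S_5$ over $A$, and these operators carry $\ell_1$ to $\ell_1,\ell_3,\ell_5,\ell_{15}$. Since $A$ preserves each $\cF_i$, we conclude that
\begin{equation}\label{NS}
\text{the dual of $\cF_i$ is a free $A$-module with basis $\ell_i$.}
\end{equation}

\n{\bf Lemma 10.} Let $f\in\Z[[q]]$ be a holomorphic form of half-integral weight and real character on $\Gamma_0(2^R)$. Then $f$ mod $2$ lies in $\F_2[\Delta]$.

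\n{\it Proof.} We may take $R\ge3$. Then $f^{2^R}$ has even weight and trivial character. Each application of $U_2$ halves its level until level $2$ is reached. So $f$ is congruent mod $2$ to the form $U_2^R(f^{2^R})$ on $\Gamma_0(2)$. Forms on $\Gamma_0(2)$ with integer coefficients are integer polynomials in $2E_2(2\tau)-E_2(\tau)\equiv1$ and $\eta(2\tau)^{16}/\eta(\tau)^8\equiv\Delta$. \hfill$\square$

\n{\bf Proposition 11.} Every element of $\cF_i$ is the reduction of a series $\Theta\phi$, with $\phi$ locally constant and $\Z$-valued. Every element of $V_i$ is $\Theta\phi$ for some test function $\phi$.

\n{\it Proof.} The reductions of the series $\Theta\phi$ form an $A$-submodule $W$ of $\cF_i$, by Lemmas 9 and 10. Let $W_k$ be the part of $W$ killed by $\m^k$. We suppose that $W\ne\cF_i$ and reach a contradiction in three steps.

\n{\bf 1:} By (\ref{NS}), there is a non-zero $C\in A$ such that $\ell_iC$ vanishes on $W$. So does $\ell_iC'C$ for every $C'\in A$, whence $CW=0$. If $e$ is the order of $C$ at the origin, then
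\[
\dim W_k\le\dim A/(C,\m^k)\le ek.
\]

\n{\bf 2:} If $\phi$ has period $2^r$, then $\Theta\phi$ mod $2$ lies in $W_{3\cdot2^r}$. Indeed, $\phi$ mod $2$ is a combination of the polynomials $\binom{x_1}{a_1}\binom{x_2}{a_2}\binom{x_3}{a_3}$ with $a_1,a_2,a_3<2^r$. For $N(\gamma)$ odd, the matrix of $x\mapsto\gamma x\bar\gamma$ is the identity mod $2$. Moreover
\[
\binom{x+2y}{a}\equiv\sum_{b\ge0}\binom x{a-2b}\binom yb\pmod2 .
\]
Hence, modulo $2$, the operator $\phi(x)\mapsto\phi(\gamma x\bar\gamma)-\phi(x)$ lowers the degree of an integer-valued polynomial. By Lemma 9, $X$ and $Y$ act through sums of such operators, which proves the claim.

\n{\bf 3:} Fix $K>0$. Call a squarefree $n\equiv i$ mod $8$ {\it good} if no integer vector of norm $2n$ is orthogonal to a non-zero integer vector of length at most $K$. A definite binary quadratic form represents a set of integers of density zero. So the good integers have density $1/\pi^2>1/10$.

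Let $r\ge3$ and let $n\le K2^{r-1}$ be good. Choose $x\in\Z^3$ of norm $2n$; it is primitive. Let $\phi$ be the indicator function of the odd multiples of $x$ modulo $2^r$. Suppose that $y\in\Z^3$ satisfies $\phi(y)=1$ and $N(y)\le2n$. Then $2^{-r}(x\times y)$ is an integer vector orthogonal to $x$, of length at most $K$. It must vanish, so $y=\pm x$. Thus $\Theta\phi=q^n+O(q^{n+1})$.

These series are linearly independent mod $2$. For large $r$, steps 1 and 2 now give $K2^r/20\le3e\,2^r$, which is false for $K>60e$.

This proves the first assertion. Given $f\in V_i$, choose $\phi_0$ with $f\equiv\Theta\phi_0$ mod $2$, and repeat with $(f-\Theta\phi_0)/2\in V_i$. We obtain $f=\Theta(\sum2^k\phi_k)$. \hfill$\square$

\medskip
In particular $V_i/2V_i=\cF_i$, and the $T_l$ preserve $V_i$. Since $X$ and $Y$ are locally nilpotent mod $2$, the ring $\Z_2[[X,Y]]$ acts on $V_i$.

\n{\bf Proposition 12.} The map $C\mapsto\ell_iC$ is a bijection from $\Z_2[[X,Y]]$ onto $\mathrm{Hom}_{\Z_2}(V_i,\Z_2)$. The resulting ring $\T_i$ of operators on $V_i$ contains every $T_l$. Neither $\T_i$ nor its ideal $I=(X,Y)$ depends on the admissible pair.

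\n{\it Proof.} Surjectivity follows from (\ref{NS}) by successive approximation. For injectivity, divide a non-zero $C$ by the largest possible power of $2$ and apply (\ref{NS}).

Let $U$ be an endomorphism of $V_i$ commuting with $X$ and $Y$, and write $\ell_iU=\ell_iC$. Then $\ell_iC'(U-C)=0$ for all $C'$, so $U=C$. Thus $\T_i$ contains the $T_l$ and is exactly their commutant.

Finally, let $1$ denote the indicator function of $\Omega_i$. By Lemma 9, $X$ and $Y$ kill $\Theta1$. So $C\,\Theta1=C(0,0)\,\Theta1$, and $I$ is the annihilator of $\Theta1$. \hfill$\square$

\section{A recurrence relation on the number of prime factors}

\n{\bf Definition 13.} For $n\equiv i$ mod $8$, let $C_n\in\T_i$ be the operator with $\ell_n=\ell_iC_n$ on $V_i$. For $r\in\Z$, let $F^r$ be the sum of the ideals $2^aI^b$ with $a,b\ge0$ and $a+2b\ge r$.

\medskip
We have $F^rF^{r'}\subset F^{r+r'}$, and $F^r=\T_i$ for $r\le0$. Note that $h(-8i)=2^{t(i)}$ for our four values of $i$. Evaluating on $\Theta1$ and using (\ref{gauss}), we find for squarefree $n$ that
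\begin{equation}\label{const}
C_n(0,0)=\frac{h(-8n)}{2^{t(i)}},\qquad v(C_n(0,0))\ge t(n)-t(i).
\end{equation}

Given an admissible pair and $C=C(X,Y)\in\T_1$, let $C^*\in\T_i$ be the operator $C(X,-Y-2p'-2)$. Since $4\mid2p'+2$, this substitution converges and sends $F^r$ into $F^r$. We regard the divisors of a squarefree integer as a group under multiplication modulo squares.

\n{\bf Lemma 14.} Let $n\equiv i$ mod $8$ be squarefree, and choose an admissible pair prime to $n$. Let $H$ be a group of divisors of $n$, all $\equiv1$ mod $8$. Then, for suitable signs,
\begin{equation}\label{rec}
C_n+\sum_{m\in H,\ m\ne1}\pm\,C_m^*\,C_{n/m}=|H|\,B
\end{equation}
with $B\in\T_i$. Moreover $\ell_i(B\,\Theta\phi)=\frac12\sum_{x\in G}\phi(x)$, where
\[
G=\{x\in\Z^3:\ N(x)=2n,\ \psi_m(x)=1\text{ for all }m\in H\}.
\]

\n{\it Proof.} Let $m\in H$ and $d=n/m$. Lemma 7 gives $\ell_1(\Theta_d\phi)=\varepsilon_d\ell_d(\Theta\phi)$. By Lemma 9 it follows that
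\[
\ell_1(C\,\Theta_d\phi)=\varepsilon_d\,\ell_d(C^*\Theta\phi)
\]
for polynomials $C$, and then for all $C\in\T_1$ by continuity. On vectors of norm $2n$, Lemma 7 also gives $\psi_m=\varepsilon_n\psi_d\omega$. Since $\Theta_d\phi\in V_1$, we obtain
\[
\frac12\sum_{N(x)=2n}\psi_m(x)\phi(x)=\varepsilon_n\ell_m(\Theta_d\phi)=\varepsilon_n\ell_1(C_m\Theta_d\phi)=\varepsilon_n\varepsilon_d\,\ell_i(C_dC_m^*\,\Theta\phi).
\]
Now sum over $m\in H$. As $m\mapsto\psi_m(x)$ is a character of $H$, the left side becomes $\frac12|H|\sum_{x\in G}\phi(x)$. This lies in $|H|\Z_2$ because $G=-G$. Propositions 11 and 12 complete the proof. \hfill$\square$

\n{\bf Theorem 15.} For every positive $n\equiv i$ mod $8$, we have $C_n\in F^{t(n)-t(i)}$.

\n{\it Proof.} By (\ref{hecke}), $C_{nm^2}$ is a multiple of $C_n$ when $n$ is squarefree. We may therefore assume $n$ squarefree. We use induction on $t=t(n)$, for all $i$ at once, the case $n=1$ being trivial.

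Let $H_0$ be the group of divisors of $n$ that are $\equiv1$ mod $8$. If $i\ne1$, take $H=H_0$. If $i=1$, take for $H$ a subgroup of index $2$ in $H_0$ not containing $n$. In both cases $n\notin H$, so the terms $C_m^*C_{n/m}$ in (\ref{rec}) lie in $F^{t-t(i)}$ by induction. It is enough to prove that
\begin{equation}\label{goal}
|H|\,B\in\Z_2+F^t.
\end{equation}
Indeed, this gives $C_n\in\Z_2+F^{t-t(i)}$, and (\ref{const}) accounts for the constant term.

If $|H|\ge2^{t-2}$, then (\ref{goal}) holds because $B\in\Z_2+I$. Otherwise $i=1$, $|H|=2^{t-3}$, and the prime factors of $n$ generate $(\Z/8\Z)^\times$. In this case $n$ is neither of the form $u^2+8y^2$ nor of the form $u^2+16z^2$.

Consider the $2$-adic vectors
\[
x=(u+4z,\ u-4z,\ 4y),\qquad u\text{ odd},\qquad N(x)/2=u^2+8y^2+16z^2.
\]
Let $\phi_0$ be their indicator function. Let $\phi_1$ and $\phi_2$ be those of the subsets where $y\equiv u$ mod $4$ and $z\equiv u$ mod $4$, respectively. Since $\theta\equiv1$ mod $2$,
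\[
\Theta\phi_0\equiv\Delta,\qquad\Theta\phi_1\equiv\Delta^9,\qquad\Theta\phi_2\equiv\Delta^{17}\pmod2.
\]
The reflection $z\mapsto-z$ preserves $\phi_0$ and $\phi_1$, and the reflection $y\mapsto-y$ preserves $\phi_2$. Both have the form $x\mapsto-gxg^{-1}$ with $N(g)\in\{1,2\}$, so they preserve $G$ by (\ref{psi}). They fix no pair $\pm x$ of the above shape in $G$, since that would force $z=0$ or $y=0$.

Hence $\ell_1B$ vanishes mod $2$ on $\Delta$, $\Delta^9$ and $\Delta^{17}$. By the third result of Nicolas and Serre, $B\in2\T_1+I^2$. Therefore $2^{t-3}B\in\Z_2+2^{t-2}I+2^{t-3}I^2$, which proves (\ref{goal}). \hfill$\square$

\n{\bf Corollary 16.} Let $n=p_1p_2m$, where $p_1\equiv3$ and $p_2\equiv5$ mod $8$ are primes and $m$ is a product of distinct primes $\equiv1$ mod $8$. Then $C_n-h(-8n)/4\in F^{t(n)-1}$.

\n{\it Proof.} We first show by induction that $C_m\in F^{t(m)+1}$ for all such $m>1$. In (\ref{rec}) for $m$, with $H$ chosen as above, we have $|H|=2^{t(m)-1}$. This gives $C_m\in\Z_2+F^{t(m)+1}$. The graph of $-8m$ has the isolated vertex $2$, so $2^{t(m)+1}$ divides $h(-8m)=C_m(0,0)$, as required.

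Now apply (\ref{rec}) to $n$, with $H$ the group of divisors of $m$, of order $2^{t(n)-2}$. By the first part and Theorem 15, $C_n\in\Z_2+F^{t(n)-1}$. The result follows from (\ref{const}). \hfill$\square$

\section{Application to the powers of $\theta$}

From now on the admissible pair is $(3,5)$. Let $s=2k+1$ with $k\in\Z$, and fix $a\ge0$. For $n\equiv i$ mod $8$, put $\sigma(n)=(-1)^{(n-i)/8}$ and let $\rho(n)$ be the square root of $n/i$ in $1+4\Z_2$. Define
\[
\Pi f=\sum_{n\equiv i\bmod8}\sigma(n)^{a+1}\rho(n)^{1-k}\,\ell_{2^an}(f)\,q^n .
\]

\n{\bf Lemma 17.} $\Pi\theta^s\in V_i$.

\n{\it Proof.} Replacing $k$ by $k+2^R$ does not change $\Pi\theta^s$ modulo $2^R$. We may thus assume that $e=k-1\ge0$. Let $\mathcal M$ be the module of holomorphic forms of weight $k+1/2$, character $\chi_8^a$ and $2$-power level, with integer coefficients supported on $n\equiv i$ mod $8$. It contains $\sum_{n\equiv i}r_s(2^an)q^n$. So it suffices to show that multiplying the $n$-th coefficient by $\sigma(n)^{a+1}\rho(n)^{-e}$ sends $\mathcal M$ into $V_i$.

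A vector $x\in\Omega_i$ has exactly one even coordinate $x''$. Let $x'$ be its first odd coordinate, and put
\[
\kappa(x)=\chi_{-4}(x')^e\,\mathrm{Re}\,(x'+x''\sqrt{-1})^e .
\]
This number is odd, and its second factor is a harmonic polynomial. Given $f\in\mathcal M$, Lemma 10 and Proposition 11 provide a locally constant $\Z$-valued $\phi$ with $f\equiv\Theta\phi$ mod $2$. Since $\sigma(u^2n)=\chi_8(u)\sigma(n)$, the series
\[
f'=\frac12\sum_{x\in\Z^3}\phi(x)\,\kappa(x)\,\sigma(N(x)/2)^{a+1}q^{N(x)/2}
\]
belongs to $\mathcal M$, and $f'\equiv f$ mod $2$. Since $\rho(u^2n)=\chi_{-4}(u)u\,\rho(n)$, the product $\phi'=\phi\,\kappa\,\rho(N/2)^{-e}$ is a test function. The image of $f'$ is $\Theta\phi'\in V_i$. Repeat the argument with $(f-f')/2$ and pass to the limit. \hfill$\square$

\medskip
Shimura's Hecke operator of weight $k+1/2$ is given by
\[
\ell_nT_p^{(k)}=\ell_{p^2n}+\leg{(-1)^kn}{p}p^{k-1}\ell_n+p^{2k-1}\ell_{n/p^2}.
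\]
Comparison with (\ref{hecke}) shows that
\begin{equation}\label{inter}
T_p\Pi=\delta_p\,p^{1-k}\,\Pi\,T_p^{(k)},\qquad\delta_p=\chi_8(p)^{a+1}\chi_{-4}(p)^{k-1}.
\end{equation}

\n{\bf Lemma 18.} There is a $\Z_{(2)}$-module $\Lambda\subset\Z_{(2)}[[q]]$ such that, for $p=3$ and $p=5$,
\[
(T_p^{(k)}-p-1)\Lambda\subset4\Lambda,\qquad T_p^{(k)}\theta^s-(1+p^{2k-1})\theta^s\in2^{12}\Lambda .
\]

The proof is in appendix A. For $s=-1$, the resulting congruence modulo $2^{12}$ is due to Garvan and Morrow \cite{GM}.

Put $\lambda_k(p)=\delta_p(p^k+p^{1-k})$ and $P_k=(\lambda_k(3)-4,\ \lambda_k(5)-6)$. The number
\[
p^k+p^{1-k}-p-1=(p^{k-1}-1)(p-p^{1-k})
\]
is divisible by $8$, and by $16$ when $k$ is odd. Hence $P_k\equiv(0,0)$ mod $4$ and $P_k\equiv P_1$ mod $8$, and the latter congruence holds mod $16$ for odd $k$. With $r=\max(t(n)-t(i),0)$, Theorem 15 therefore gives
\begin{equation}\label{values}
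\begin{gathered}
v(C_n(P_k))\ge r,\qquad v(C_n(P_k)-C_n(P_1))\ge r+1,\\
v(C_n(P_k)-C_n(P_1))\ge r+2\quad\text{for odd }k.
\end{gathered}
\end{equation}

\n{\bf Proposition 19.} Put $b_s=r_s(2^ai)$. For $n\equiv i$ mod $8$,
\begin{equation}\label{key}
\sigma(n)^{a+1}\rho(n)^{1-k}\,r_s(2^an)\equiv C_n(P_k)\,b_s\pmod{2^{r+10}}.
\end{equation}

\n{\it Proof.} Let $f=\Pi\theta^s$ and $P_k=(x,y)$. By (\ref{inter}) and Lemma 18, $X$ and $Y$ send $\Pi\Lambda$ into $4\Pi\Lambda$, while $Xf-xf$ and $Yf-yf$ lie in $2^{12}\Pi\Lambda$. Induction on $b+c$ gives
\[
X^bY^cf-x^by^cf\in2^{10}\,4^{b+c}\,\Pi\Lambda.
\]
As $C_n\in F^r$, it follows that $C_nf\equiv C_n(P_k)f$ mod $2^{r+10}$. Apply $\ell_i$, using Lemma 17. \hfill$\square$

\n{\bf Lemma 20.}
\begin{enumerate}
\item[(i)] We have $v(b_s)=1$ if $2^ai$ is a square, and $v(b_s)\ge t(i)+2$ otherwise.
\item[(ii)] $b_{-1}\equiv b_3$ mod $2^{t(i)+3}$.
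\item[(iii)] If $i=15$ and $a$ is even, then $b_{-1}\equiv b_7\equiv64$ mod $128$.
\end{enumerate}

\n{\it Proof.} As in \cite{FJM,Mah}, write $\theta=1+2S$ and let $c_m$ be the coefficient of $q^{2^ai}$ in $S^m$. Then $b_s=\sum_m\binom sm2^mc_m$. In particular,
\[
b_3-b_{-1}\equiv8c_1+8c_2+16c_3+16c_4\pmod{32}.
\]
Here $c_1=1$ if $2^ai$ is a square, and $c_1=0$ otherwise. For $i>1$, both $c_2$ and $c_4$ are even, because $S^2\equiv S(q^2)$ mod $2$. For $i=15$ we have $c_2=0$, and $c_3=r_3(2^a\cdot15)/8$ is $0$ for even $a$ and $6$ for odd $a$. This proves (i) and (ii).

In case (iii), Jacobi's four-square formula shows that $16c_4=r_4(2^a\cdot15)$ is $192$ or $576$. Furthermore $S^5\equiv S(q)S(q^2)^2$ mod $4$, and $S^6\equiv S(q^2)S(q^4)$ mod $2$. All exponents in these two products are sums of three squares, so $4\mid c_5$ and $2\mid c_6$. Hence $b_s\equiv64\binom s4$ mod $128$. \hfill$\square$

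\n{\it Proof of Theorem 3.} Even $s$ is treated in appendix B. For odd $s$, write the argument as $2^an$ with $n\equiv i$ mod $8$. If $2^ai$ is not a square, the result follows from (\ref{values}), (\ref{key}) and Lemma 20(i).

Otherwise $r=t(n)$ and $v(b_s)=1$. The theorem is known for $s=3$, so (\ref{key}) gives $v(C_n(P_1))\ge r+1$. By (\ref{values}) the same bound holds for $C_n(P_k)$, and (\ref{key}) gives $v(r_s(2^an))\ge r+2$. \hfill$\square$

\n{\it Proof of Theorem 2.} Again write the argument as $2^an$ with $n\equiv i$ mod $8$. The exponents $s=-1,3,7$ correspond to $k=-1,1,3$.

(a) We have
\[
C_n(P_{-1})b_{-1}-C_n(P_1)b_3=C_n(P_{-1})(b_{-1}-b_3)+\big(C_n(P_{-1})-C_n(P_1)\big)b_3.
\]
By (\ref{values}) and Lemma 20, both terms have valuation at least $r+t(i)+3\ge t(n)+3$. So (\ref{key}) gives
\[
(n/i)\,r_{-1}(2^an)\equiv r_3(2^an)\pmod{2^{t(n)+3}}.
\]
Both sides are divisible by $2^{t(n)}$, and $n/i\equiv1$ mod $8$. The factor $n/i$ can therefore be dropped.

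(b) Here $i=15$, $a$ is even and $r=t-2$. By (\ref{values}), (\ref{key}) and Lemma 20(iii), both $r_{-1}(2^an)$ and $r_7(2^an)$ are divisible by $2^{r+6}$, and both are congruent to $64\,C_n(P_1)$ modulo $2^{r+7}$.

(c) Take $n=p_1p_2m$ as in Corollary 16, with $t(m)=t-2$. By Dirichlet's theorem, there are infinitely many choices for which $\leg{p_1}{p_2}=1$ and each prime factor of $m$ is a non-residue mod $p_1$ and a residue modulo the remaining prime factors of $n$. The graph of $-8n=8\cdot(-p_1)\cdot p_2\cdot m$ then joins $2$ to $p_1$ and $p_2$, joins $p_1$ to the prime factors of $m$, and has no other edge. It is a tree, so $v(h(-8n))=t$. Corollary 16 gives $v(C_n(P_{-1}))=t-2$. By (\ref{key}) with $a=0$ and Lemma 20(iii), $v(j(n))=t+4$. \hfill$\square$

\appendix

\section{Proof of Lemma 18}

The Hecke operators commute with $q\mapsto-q$, so we may replace $\theta$ by $\vartheta=\theta(-q)=\eta(\tau)^2/\eta(2\tau)$. Let $\xi=\Delta(2\tau)/\Delta(\tau)$. This is a Hauptmodul for $\Gamma_0(2)$, with its zero at $\infty$ and its pole at $0$. The modular invariant $\mathcal J$ satisfies
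\[
\mathcal J(\tau)=(1+2^8\xi)^3/\xi,\qquad\mathcal J(2\tau)=(1+2^4\xi)^3/\xi^2.
\]
For $c=6$ or $12$, define a valuation on $\Q[\xi]$ by $\nu_c(\sum a_m\xi^m)=\min(v(a_m)-cm)$. Extend it in any way to a real valuation on the field of meromorphic functions on the upper half-plane. Then $\nu_c(\mathcal J(\tau))\ge0$ and $\nu_c(\mathcal J(2\tau))\ge0$.

For an odd prime $p$, let $G_p$ be the group generated by $\tau\mapsto\tau+1$ and $\tau\mapsto p\tau$. For $\alpha\in G_p$, the function $\Delta(\alpha\tau)/\Delta(\tau)$ and its reciprocal are integral over $\Z[1/p][\mathcal J]$ \cite[ch.~12, \S2]{La}. Applying this at $\tau$ and at $2\tau$, we get
\begin{equation}\label{units}
\nu_c\big(\eta(\alpha\tau)/\eta(\tau)\big)=\nu_c\big(\eta(2\,\alpha\tau)/\eta(2\tau)\big)=0 .
\end{equation}

We claim that, for $p=3,5$ and $\alpha\in G_p$,
\begin{equation}\label{near}
\nu_6\big(\xi(\alpha\tau)/\xi(\tau)-1\big)\ge2 .
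\end{equation}
Put $\tau'=\alpha\tau$, $u=\eta(2\tau')/\eta(\tau')$ and $w=\eta(2p\tau')/\eta(p\tau')$. Schl\"afli's modular equations \cite[\S73]{We}, written for these functions, are
\begin{align*}
(u/w)^6-(w/u)^6&=(uw)^{-3}+8(uw)^3&&(p=3),\\
(u/w)^3-(w/u)^3&=(uw)^{-2}+4(uw)^2&&(p=5).
\end{align*}
By (\ref{units}), $\nu_6(u)=\nu_6(w)=-1/4$, so both right sides have valuation at least $1$. In both cases $\nu_6((u/w)^{12}-1)\ge1$, and therefore $\nu_6((u/w)^{24}-1)\ge2$. Now $(u/w)^{24}=\xi(\tau')/\xi(p\tau')$ and $\xi(\tau'+1)=\xi(\tau')$. So (\ref{near}) follows by induction on the length of $\alpha$ as a word in the generators.

For $P\in\Q[\xi]$ put $\widetilde P=\vartheta^{-s}\,T_p^{(k)}(\vartheta^sP)$. Shimura's operator preserves weakly holomorphic forms on $\Gamma_0(4)$ and commutes with the involution $\tau\mapsto-1/(4\tau)$. The translation $\tau\mapsto\tau+1/2$ conjugates the group generated by $\Gamma_0(4)$ and this involution to $\Gamma_0(2)$. Hence $\widetilde P$ is invariant under $\Gamma_0(2)$. It is holomorphic away from the cusp $0$, so $\widetilde P\in\Q[\xi]$. Explicitly,
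\begin{equation}\label{sum}
\widetilde P=\sum_\alpha e_\alpha\left(\frac{\vartheta(\alpha\tau)}{\vartheta(\tau)}\right)^sP(\xi(\alpha\tau)).
\end{equation}
Here $\alpha\tau$ runs through $(\tau+b)/p^2$ for $0\le b<p^2$, $\tau+b/p$ for $0<b<p$, and $p^2\tau$. Each $e_\alpha$ is, up to sign, a power of $\sqrt{\pm p}$. By (\ref{units}), the factors multiplying $P(\xi(\alpha\tau))$ have valuation $0$.

Taking $P=1$ and $c=12$ shows that $\widetilde1\in\Z_{(2)}[2^{12}\xi]$. Its constant term is $1+p^{2k-1}$, so $\nu_6(\widetilde1-p-1)\ge2$. Taking $c=6$ and using (\ref{near}) gives $\nu_6(\widetilde P-\widetilde1\,P)\ge\nu_6(P)+2$. Consequently
\[
\nu_6\big(\widetilde P-(p+1)P\big)\ge\nu_6(P)+2 .
\]
Finally, $P(0)=0$ implies $\widetilde P(0)=0$. The module $\Lambda=\vartheta^s\,\xi\,\Z_{(2)}[2^6\xi]$ therefore has both required properties. \hfill$\square$

\section{Proof of Theorem 3 for even $s$}

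Let $s=2k$. For an odd prime $p$, let $T(p)$ be the Hecke operator of weight $k$:
\[
\ell_nT(p)=\ell_{pn}+\chi_{-4}(p)^kp^{k-1}\ell_{n/p}.
\]
The function $\zeta=\eta(4\tau)^8/\eta(\tau)^8=q+\cdots$ is a Hauptmodul for $\Gamma_0(4)$ with its pole at $0$, and $\xi=\zeta+16\zeta^2$. The function $\vartheta^{-s}T(p)(\vartheta^s\zeta^m)$ is invariant under $\Gamma_0(4)$. It has poles only at the cusp $0$, because $G_p$ preserves the set of cusps with even denominator. Hence
\[
T(p)(\vartheta^s\zeta^m)=\vartheta^s\sum_{l\ge0}x_{ml}\,\zeta^l,
\]
a finite sum, and $x_{ml}\in\Z_{(2)}$ by the $q$-expansion.

Choose the extension $\nu_{12}$ so that $\nu_{12}(\sum a_l\zeta^l)=\min(v(a_l)-8l)$. By (\ref{units}) and the relation $\xi=\zeta+16\zeta^2$, we have $\nu_{12}(\zeta(\alpha\tau))=-8$ for all $\alpha\in G_p$. The analogue of (\ref{sum}) then gives $v(x_{ml})\ge8(l-m)$.

So the matrix $(x_{ml})$ is triangular mod $2$. Since $\zeta\equiv\Delta$ mod $2$, its reduction is the matrix of $S_p$ on $\F_2[\Delta]$. This operator is locally nilpotent, because it is so on $\cF$, commutes with squaring and kills constants. Hence every $x_{mm}$ is even.

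These estimates show that $\Lambda'=\vartheta^s\,\Z_{(2)}[4\zeta]$ satisfies $T(p)\Lambda'\subset2\Lambda'$. For odd $e$, $T(p^e)$ is a polynomial in $T(p)$ over $\Z_{(2)}$ without constant term. It follows that $T(n)\vartheta^s\in2^{t(n)}\Lambda'$ for odd $n$. Since $\vartheta^2\equiv1$ mod $4$, all non-constant coefficients of elements of $\Lambda'$ are divisible by $4$. Therefore $r_s(2^an)=\pm\ell_{2^a}(T(n)\vartheta^s)$ is divisible by $2^{t(n)+2}$. \hfill$\square$

\end{document}
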